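\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Ascending HNN-extensions of free groups and the RFD property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borisov and Sapir proved that every ascending HNN-extension of a finitely generated free group is residually finite. We prove that its full group C*-algebra is residually finite-dimensional (RFD). In fact the group has property FD of Lubotzky and Shalom and property MD of Kechris. This answers a question of Fournier-Facio and Willett for all one-relator groups of this form, including the non-amenable ones with distorted Baumslag--Solitar subgroups.

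Finite quotients of the free group usually do not extend to the HNN-extension. We show that they can be approximated by finite quotients that do, using characters of finite order which are compatible with the defining endomorphism. We also prove that, for every prime $p$, representations of finite $p$-groups separate the points of the full C*-algebra of a finitely generated free group.
\end{abstract}

\maketitle

\section{Introduction}

How much of the representation theory of a residually finite (RF) group $G$ can be seen in finite dimensions? The group is called \emph{residually finite-dimensional} (RFD) if

\medskip
\emph{the norm of $C^*(G)$ is the supremum over finite-dimensional representations,}
\medskip

\noindent and it has \emph{property FD} \cite{LS} if

\medskip
\emph{representations with finite image already give this supremum.}
\medskip

\noindent Residual finiteness implies neither property: $SL_3(\Z)$ is not RFD \cite{Bekka}. So each theorem producing RF groups raises a further question about their C*-algebras.

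For several basic constructions this question has been answered. Free groups are RFD by Choi \cite{Choi} and have FD by Lubotzky and Shalom \cite{LS}. Free products preserve RFD by Exel and Loring \cite{EL}. Shulman \cite{Shulman} proved RFD for central amalgamated free products and central HNN-extensions of amenable groups with compatible filtrations. Finitely generated free-by-cyclic groups are RF by Baumslag \cite{Baumslag}. They have FD by \cite{LS} when the free kernel is finitely generated, and by Fournier-Facio and Willett \cite{FW} in general.

The next class on the group-theoretic side consists of the \emph{ascending HNN-extensions}
$$F\ast_\theta=\langle F,t\mid txt^{-1}=\theta(x),\ x\in F\rangle,$$
where $F$ is a finitely generated free group and $\theta$ is an injective endomorphism. Borisov and Sapir \cite{BS} proved that they are RF, using polynomial maps over finite fields. Many one-relator groups have this form, and Fournier-Facio and Willett ask whether every RF one-relator group is RFD or has FD \cite[Question 1.5]{FW}.

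The results of \cite{FW} apply to $F\ast_\theta$ when it is virtually free-by-cyclic. By Kielak and Linton \cite{KL} this is the case if it is hyperbolic and virtually compact special. According to the recent preprints \cite{OA1,OA2}, every one-relator group without Baumslag--Solitar subgroups is also virtually free-by-cyclic. However, $F\ast_\theta$ can contain $BS(1,n)$ with $n\ge2$, and then it is not virtually free-by-cyclic. As far as we know, the question of whether all the groups $F\ast_\theta$ are RFD has been open. We answer it here.

\medskip
\noindent{\bf Theorem.} {\it Every ascending HNN-extension of a finitely generated free group has property FD, and hence is RFD. It also has property MD.}
\medskip

Property MD is the analogue of FD for measure-preserving actions. The theorem answers the question of \cite{FW} for the one-relator groups which are ascending HNN-extensions of finitely generated free groups. We do not settle that question for arbitrary RF one-relator groups.

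The difficulty is that $F$ and $\theta(F)$ have the same image in every finite quotient of $F\ast_\theta$. Consequently most finite quotients of $F$ do not extend. If $\theta(F)\subseteq[F,F]$, no non-trivial solvable quotient of $F$ extends.

In \cite{Shulman} a representation is first dominated by one induced from a normal subgroup with amenable quotient. The inducing character is then replaced by characters of finite order which are compatible with the amalgamation. We use the first step for the map $F\ast_\theta\to\Z$, which reduces the problem to $F$. We then construct an abelian normal subgroup in a torsion-free quotient of $F$ and choose compatible characters of it, which resembles the second step. Compatibility now means that the whole $\theta$-orbit of a character avoids the zeros of a certain determinant. Such characters give a subgroup of finite index in $F$ on whose homology $\theta$ is almost invertible. Every $p$-group quotient of this subgroup can be made to extend by changing it on a small proportion of the generators.

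It remains to know that $p$-groups suffice. This comes from a coupling argument, which also gives the following strengthening of property FD for free groups.

\medskip
\noindent{\bf Theorem.} {\it Let $F$ be a finitely generated free group and $p$ a prime. The representations of $F$ that factor through finite $p$-groups separate the points of $C^*(F)$.}
\medskip

Section 2 collects definitions and the results we quote. Section 3 studies the subgroups of $F$ which come from finite quotients of $F\ast_\theta$, and section 4 constructs the compatible characters. In section 5 we approximate arbitrary finite quotients of $F$. Section 6 converts such approximations into norm estimates. The two theorems are proved in section 7, and section 8 gives applications.

\section{Preliminaries}

Representations are unitary. Finite sets carry the uniform probability measure, and distributions are compared in total variation. We write $\lambda_Y$ for the permutation representation on $\ell^2(Y)$.

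\subsection{RFD, FD, MD}
A group $G$ is RFD if its finite-dimensional representations separate the points of $C^*(G)$. It has FD if its representations with finite image do. Thus FD implies RFD. An injective $\ast$-homomorphism is completely isometric, so a separating family of representations computes the norm of every matrix over $C^*(G)$.

We use Kechris's property \cite{Kechris} in the following form.

\begin{definition}
An RF group $G$ has property MD if the following holds. Let $G$ act on a probability space $Z$ preserving the measure, let $f$ be a measurable map from $Z$ to a finite set $S$, let $E\subseteq G$ be finite and let $\epsilon>0$. Then there are a finite $G$-set $Y$ and a map $\ell:Y\to S$ such that, for each $g\in E$, the distribution of $(\ell(y),\ell(gy))$ is within $\epsilon$ of that of $(f(z),f(gz))$.
\end{definition}

\begin{theorem}[Lubotzky--Shalom \cite{LS}; Bowen \cite{Bowen}, Kechris \cite{Kechris}]\label{free}
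Finitely generated free groups have properties FD and MD.
\end{theorem}

\subsection{Ascending HNN-extensions}
Throughout, $F$ is free on $x_1,\dots,x_r$ with $r\ge1$, the endomorphism $\theta:F\to F$ is injective, and $G=F\ast_\theta$. Let $\deg:G\to\Z$ be the homomorphism that kills $F$ and sends $t$ to $1$. Every $g\in G$ has the form $t^{-k}xt^{l}$ with $x\in F$ and $k,l\ge0$. Hence
\begin{equation}\label{negative}
t^{-j-\deg g}\,g\,t^{j}\in F\quad\text{for all sufficiently negative } j.
\end{equation}

\begin{theorem}[Borisov--Sapir \cite{BS}]\label{BS}
The group $G$ is RF.
\end{theorem}

A subgroup of $F$ is \emph{compressed} if it is not contained in a subgroup of $F$ of smaller rank. Suppose that $\theta(F)\le H\le F$. Then $\theta(H)\le H$, and the natural map $H\ast_\theta\to G$ is an isomorphism. Indeed, it is onto because $F\subseteq t^{-1}Ht$, and it is injective because $t^{-k}xt^l=1$ in $G$ forces $k=l$ and $x=1$. By taking $r$ as small as possible we may therefore assume, without changing $G$, that

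\medskip
\centerline{\emph{$\theta(F)$ is compressed in $F$.}}
\medskip

\noindent This assumption is in force for the rest of the paper.

\subsection{The Fox Jacobian}
For $w\in F$ let $Dw=(\partial w/\partial x_1,\dots,\partial w/\partial x_r)\in(\Z F)^r$ be the row of Fox derivatives. Let $J\in M_r(\Z F)$ be the matrix with rows $D\theta(x_1),\dots,D\theta(x_r)$. The chain rule reads
\begin{equation}\label{chain}
D(\theta(w))=\theta(Dw)\,J.
\end{equation}
For a normal subgroup $V$ of $F$, the map $D$ induces an embedding $V/[V,V]\to\Z[F/V]^r$. This is the inclusion of $1$-cycles into $1$-chains in the corresponding cover of the rose. The matrix $J$ always acts by right multiplication on rows.

Jaikin-Zapirain \cite{Jaikin} proved that a finitely generated subgroup of $F$ is compressed if and only if it is $L^2$-independent. For the subgroup $\theta(F)$ this gives the following.

\begin{theorem}[Jaikin-Zapirain \cite{Jaikin}]\label{JZ}
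If $\theta(F)$ is compressed, then $J$ is injective on $\ell^2(F)^r$.
\end{theorem}

\begin{theorem}[L\"uck \cite{Luck}]\label{Luck}
Let $U_1\supseteq U_2\supseteq\cdots$ be normal subgroups of finite index in $F$ with trivial intersection. If a matrix in $M_r(\Z F)$ is injective on $\ell^2(F)^r$, then its kernel on $\Q[F/U_n]^r$ has dimension $o([F:U_n])$.
\end{theorem}

\begin{theorem}[Farkas--Snider \cite{FS}]\label{FS}
If $\Gamma$ is torsion-free and polycyclic-by-finite, then $\Q\Gamma$ has no zero divisors.
\end{theorem}

The \emph{generalized kernel} of a linear operator $T$ is $\bigcup_k\ker T^k$.

\section{Auxiliary results on stable subgroups}

\begin{definition}
A normal subgroup $U$ of finite index in $F$ is \emph{stable} if $\theta^{-1}(U)=U$.
\end{definition}

If $U$ is stable, then $\theta$ induces an automorphism of $F/U$. Letting $t$ act by this automorphism extends the left translation action of $F$ on $F/U$ to an action of $G$.

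Conversely, if $M$ is normal of finite index in $G$, then $M\cap F$ is stable. So Theorem \ref{BS} provides a decreasing sequence of stable subgroups with trivial intersection. These play the role of the compatible filtrations in \cite{Shulman}.

L\"uck's theorem only says that the kernel of $J$ is small in finite quotients. We need to control all iterates of $\theta$, and small kernels can accumulate under iteration. We therefore pass to a torsion-free quotient, where a small kernel has to vanish. Torsion-free virtually abelian quotients serve a similar purpose in the theory of RFRS groups that began with \cite{Kielak}.

\begin{lemma}\label{det}
There are a stable subgroup $U$ and a normal subgroup $K$ of $F$ contained in $U$ such that:

(i) $\theta^{-1}(K)=K$, and $A=U/K$ is free abelian of finite rank;

(ii) the endomorphism $J$ of the free left $\Z A$-module $\Z[F/K]^r$ has non-zero determinant $\Delta\in\Z A$.
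\end{lemma}

\begin{proof}
By Theorems \ref{BS}, \ref{JZ} and \ref{Luck}, there is a stable subgroup $U$ such that
\begin{equation}\label{smallker}
\dim\ker\big(J\text{ on }\Q[F/U]^r\big)<[F:U].
\end{equation}
Put $K=\bigcup_{k\ge0}\theta^{-k}([U,U])$. The union is increasing, so $K$ is a normal subgroup of $F$. Moreover $\theta^{-1}(K)=K$ and $[U,U]\subseteq K\subseteq U$.

We recall why $F/[U,U]$ is torsion-free. Suppose that $x^q\in[U,U]$ with $q\ge1$, and let $H=\langle x,U\rangle$. As $H/[H,H]$ is torsion-free and $H/U$ is cyclic, we get $x\in[H,H]\subseteq U$. As $U/[U,U]$ is torsion-free, we get $x\in[U,U]$. Applying this to the elements $\theta^k(x)$ shows that $\Gamma=F/K$ is torsion-free. This proves (i). Also $\Gamma$ is finitely generated and virtually abelian, so $\Q\Gamma$ has no zero divisors by Theorem \ref{FS}.

Coset representatives give a basis of $(\Z\Gamma)^r$ over $\Z A$. Applying the augmentation $\Z A\to\Z$ to the matrix of $J$ in this basis gives the matrix of $J$ on $\Z[F/U]^r$. Specialization cannot increase rank. Hence, by (\ref{smallker}), the kernel of $J$ on $(\Q\Gamma)^r$ has rank less than $[F:U]$ over $\Q A$.

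If this kernel contained some $v\ne0$, it would contain $\Q\Gamma v\cong\Q\Gamma$, which has rank $[F:U]$ over $\Q A$. So the kernel is zero, and $\Delta\ne0$.
\end{proof}

The next lemma produces new stable subgroups from old ones. It uses an idempotent power of $\theta$, a familiar device for endomorphisms of free profinite groups (see \cite{AC}).

\begin{lemma}\label{extend}
Let $V$ be stable, with free basis $w_1,\dots,w_n$, and let $p$ be a prime. Suppose that the span of $w_1,\dots,w_l$ in $H_1(V;\mathbb F_p)$ meets the generalized kernel of $\theta$ trivially. Let $P$ be a finite $p$-group and $g_1,\dots,g_l\in P$. Then there is a homomorphism $\beta:V\to P$ such that $\beta(w_i)=g_i$ for $i\le l$ and $\ker\beta$ contains a stable subgroup.
\end{lemma}

\begin{proof}
We may assume $P\ne1$. Let $V_P$ be the intersection of the kernels of all homomorphisms $V\to P$. It is invariant under all endomorphisms of $V$, so it is normal in $F$ and $\theta(V_P)\subseteq V_P$. The group $W=V/V_P$ is a finite $p$-group with Frattini quotient $H_1(V;\mathbb F_p)$.

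Choose $k\ge1$ such that the endomorphism $e$ of $W$ induced by $\theta^k$ is idempotent. On $H_1(V;\mathbb F_p)$, the kernel of $e$ is the generalized kernel of $\theta$. Hence the elements $z_i=e(w_i)$, $i\le l$, are linearly independent in the Frattini quotient. Complete them to elements $z_1,\dots,z_n\in W$ which give a basis of it.

Every endomorphism of $V$ descends to $W$, so there is an endomorphism $\alpha$ of $W$ with $\alpha(w_i)=z_i$ for all $i$. By the Burnside basis theorem $\alpha$ is onto, hence bijective. Every homomorphism $V\to P$ also descends to $W$, so there is $\gamma:W\to P$ with $\gamma(w_i)=g_i$ for $i\le l$. Let $\beta$ be the quotient map $V\to W$ followed by $\gamma\alpha^{-1}e$. Then $\beta(w_i)=g_i$ for $i\le l$.

The subgroup $V'=\theta^{-k}(V_P)$ is normal of finite index in $F$. It lies in $V$ because $V$ is stable, and so it lies in $\ker\beta$. Since $\theta(V')\subseteq V'$ and $e^2=e$, we have
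$$V'\subseteq\theta^{-1}(V')\subseteq\theta^{-k}(V')=V'.$$
Thus $V'$ is stable.
\end{proof}

\section{Characters compatible with the endomorphism}

Fix $U$, $K$, $A$ and $\Delta$ as in Lemma \ref{det}. Then $\theta$ induces an injective endomorphism of $A$, and $F$ acts on $A$ by conjugation. Characters of $A$ are extended linearly to $\Z A$. We look for characters of finite order that do not vanish on any $\theta^k(\Delta)$.

We start with a special case of Mann's theorem \cite{Mann}.

\begin{lemma}\label{roots}
Let $n$ be squarefree, with all prime factors greater than $l$. Then any set of at most $l$ distinct $n$-th roots of unity is linearly independent over $\Q$.
\end{lemma}

\begin{proof}
We use induction on the number of prime factors, the case $n=1$ being clear. Write $n=qn'$ with $q$ prime, and let $\omega$ be a primitive $q$-th root of unity. A linear relation takes the form $\sum_{e=0}^{q-1}b_e\omega^e=0$, where each $b_e$ is a rational combination of distinct $n'$-th roots of unity. The minimal polynomial of $\omega$ over the $n'$-th cyclotomic field is $1+x+\dots+x^{q-1}$, so all $b_e$ are equal. Since $l<q$, one of them is an empty sum. Thus they all vanish, and the induction hypothesis applies to each.
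\end{proof}

\begin{lemma}\label{orbits}
For every $\epsilon>0$ there is a subgroup $B$ of finite index in $A$, invariant under $F$ and $\theta$, such that $\theta$ is bijective on $A/B$ and all but at most $\epsilon|A/B|$ characters $\chi$ of $A/B$ satisfy
\begin{equation}\label{good}
\chi(\theta^k(\Delta))\ne0\quad\text{for all }k\ge0.
\end{equation}
\end{lemma}

\begin{proof}
We write $A$ additively. Let $H$ be the set of differences of distinct elements of $\supp\Delta$. If $H$ is empty, take $B=A$. Otherwise the idea is to make the order of each $h\in H$ in a finite quotient much larger than the length of its $\theta$-orbit.

Let $m$ be the order of $\theta$ on $F/U$, and let $\Theta=\theta^m|_A$. Since $U$ acts trivially on $A$, the map $\Theta$ commutes with the action of $F$. Let $f\in\Z[x]$ be the product of the distinct monic irreducible factors of the characteristic polynomial of $\Theta$. Then $f(0)\neq0$, and $\nu=f(\Theta)$ is nilpotent. Put
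$$A_j=A\cap\nu^j(\Q\otimes A),\qquad j\ge0.$$
These subgroups are invariant under $F$ and $\theta$, and they decrease from $A$ to $0$. Each $A/A_j$ is free abelian, and the determinant of $\theta$ on it divides $\det(\theta|_A)\neq0$. For $h\in H$ let $j(h)$ be the least $j$ with $h\notin A_j$. Then $\nu h\in A_{j(h)}$.

Call an odd prime $q$ \emph{admissible} if:
\begin{itemize}
\item $q>|\supp\Delta|$, and $q$ does not divide $\det(\theta|_A)$;
\item no $h\in H$ is divisible by $q$ in $A/A_{j(h)}$;
\item modulo $q$, the polynomial $f$ splits into distinct linear factors with non-zero roots.
\end{itemize}
By Chebotarev's theorem there are infinitely many admissible primes. For such $q$, the polynomial $f$ divides $x^{q-1}-1$ modulo $q$. Therefore
\begin{equation}\label{fermat}
\Theta^{q-1}h-h\in A_{j(h)}+qA,\qquad h\in H.
\end{equation}

Fix $N$ with $|H|\,m\,2^{1-N}\le\epsilon$. Choose pairwise coprime integers $n_h$, $h\in H$, each a product of $N$ distinct admissible primes. Put
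$$B_h=A_{j(h)}+n_hA,\qquad B=\bigcap_{h\in H}B_h.$$
Then $B$ is invariant under $F$ and $\theta$, we have $A/B=\prod_hA/B_h$, and $\theta$ is bijective on each factor.

The element $h$ has order $n_h$ in $A/B_h$. Let $l_h$ be the least common multiple of the numbers $q-1$, where $q$ runs over the primes dividing $n_h$. These $N$ numbers are even, so $l_h\le2^{1-N}n_h$. By (\ref{fermat}), $\Theta^{l_h}$ fixes $h$ in $A/B_h$. Hence the $\theta$-orbit of $h$ in $A/B_h$ has at most $ml_h$ elements, all of order $n_h$. A uniformly random character of $A/B_h$ is trivial on a given one of them with probability $1/n_h$. So it is trivial on at least one of them with probability at most $m2^{1-N}$.

Now let $\chi=\prod_h\chi_h$ be a uniformly random character of $A/B$. With probability at least $1-\epsilon$ we have $\chi_h(\theta^kh)\ne1$ for all $h\in H$ and $k\geq0$. The characters $\chi_h$ have pairwise coprime orders, so in this event $\chi(\theta^kh)\ne1$ as well. Thus $\chi\circ\theta^k$ is injective on $\supp\Delta$ for every $k$. Lemma \ref{roots}, with $n=\prod_hn_h$, gives (\ref{good}).
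\end{proof}

\begin{theorem}\label{homology}
For every $\epsilon>0$ there are a stable subgroup $V$ and a prime $p$ such that the generalized kernel of $\theta$ on $H_1(V;\mathbb F_p)$ has dimension at most $\epsilon[F:V]$.
\end{theorem}

\begin{proof}
Take $B$ from Lemma \ref{orbits} for $\epsilon/r$, and let $V$ be its preimage in $U$. It is normal of finite index in $F$. It is stable because $\theta$ is injective on both $F/U$ and $A/B$. Consider the linear operator
$$T:\C[F/V]^r\to\C[F/V]^r,\qquad Tv=\theta(v)J.$$
Under left multiplication by $A/B$, the space $\C[F/V]^r$ splits into eigenspaces
$$E_\chi=\{v: av=\chi(a)v\text{ for all }a\in A/B\},$$
each of dimension $r[F:U]$. The map $v\mapsto\theta(v)$ sends $E_\chi$ bijectively onto $E_{\chi\circ\theta^{-1}}$.

Right multiplication by $J$ preserves $E_\chi$. Project a $\Z A$-basis of $\Z[F/K]^r$ to $E_\chi$. In the resulting basis, the matrix of $J$ is obtained by applying $\chi$ to its matrix over $\Z A$. Hence $J$ has determinant $\chi(\Delta)$ on $E_\chi$.

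The characters satisfying (\ref{good}) form a union of $\theta$-orbits. It follows that $T$ restricts to a bijection of the sum of their eigenspaces. This sum has codimension at most
$$\frac{\epsilon}{r}\,|A/B|\cdot r[F:U]=\epsilon[F:V],$$
which therefore bounds the dimension of the generalized kernel of $T$.

By (\ref{chain}), the embedding $V/[V,V]\to\Z[F/V]^r$ intertwines $\theta$ with $T$. So the characteristic polynomial of $\theta$ on $V/[V,V]$ is $x^du(x)$, where $u(0)\ne0$ and $d\le\epsilon[F:V]$. Any prime $p$ not dividing $u(0)$ has the required property.
\end{proof}

\section{Approximation of finite quotients}

\begin{definition}
Let $\psi:F\to\Sigma$ be a homomorphism to a finite group, and let $Y$ be a finite $F$-set. A map $c:Y\to\Sigma$ is \emph{$\epsilon$-equivariant} if, for each $i$, the equality $c(x_iy)=\psi(x_i)c(y)$ holds outside a subset of $Y$ of measure at most $\epsilon$.
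\end{definition}

For such a map and $x\in F$ of word length $|x|$, we have
\begin{equation}\label{words}
c(xy)=\psi(x)c(y)\quad\text{outside a set of measure at most }|x|\epsilon.
\end{equation}

The following lemma is a Doeblin-type coupling of two random walks on $\Sigma$. The point is that the coupling can be carried out by elements of a $p$-group.

\begin{lemma}\label{coupling}
Let $\Sigma$ be a finite group, $p$ a prime and $\epsilon>0$. There are a finite set $\Omega$, a $p$-group $P$ of permutations of $\Omega$, a map $c:\Omega\to\Sigma$ and elements $u_g\in P$, $g\in\Sigma$, such that for each $g$
$$c(u_g\omega)=g\,c(\omega)$$
outside a subset of $\Omega$ of measure at most $\epsilon$.
\end{lemma}

\begin{proof}
Let $C=\Z/p^k\Z$ with $p^k\ge|\Sigma|$. Choose a surjective map $s:C\to\Sigma$ with $s(0)=1$, and a section $\kappa:\Sigma\to C$ of $s$ with $\kappa(1)=0$.

Let $\Omega_0$ be a point, $P_0$ the trivial group and $c_0=1$. Inductively, put $\Omega_n=C\times\Omega_{n-1}$. Let $P_n=P_{n-1}\wr C$ be the $p$-group of all permutations
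$$(i,\omega)\mapsto(i+j,v_i\omega),\qquad j\in C,\quad (v_i)_{i\in C}\in P_{n-1}^{\,C}.$$
Define
$$c_n(i,\omega)=s(i)\,c_{n-1}(\omega),\qquad u^{(n)}_g(i,\omega)=\big(i+\kappa(g),\,u^{(n-1)}_{g_i}\omega\big),$$
where $g_i=s(i+\kappa(g))^{-1}\,g\,s(i)$. Then
\begin{align*}
c_n\big(u^{(n)}_g(i,\omega)\big)&=s(i+\kappa(g))\,c_{n-1}\big(u^{(n-1)}_{g_i}\omega\big),\\
g\,c_n(i,\omega)&=s(i+\kappa(g))\,g_i\,c_{n-1}(\omega).
\end{align*}
Let $e_n(g)$ be the measure of the set of $\omega\in\Omega_n$ with $c_n(u_g^{(n)}\omega)\neq g\,c_n(\omega)$. The two formulas show that
$$e_n(g)=\frac1{|C|}\sum_{i\in C}e_{n-1}(g_i).$$
If $g=1$, then all $g_i=1$, so $e_n(1)=0$ for every $n$. For arbitrary $g$ we have $g_0=1$. Hence $\max_ge_n(g)\le(1-1/|C|)^n$, and it suffices to take $n$ large.
\end{proof}

\begin{theorem}\label{approx}
For every homomorphism $\psi:F\to\Sigma$ to a finite group and every $\epsilon>0$, there are a finite $G$-set $Y$ and an $\epsilon$-equivariant map $Y\to\Sigma$.
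\end{theorem}

\begin{proof}
Take $V$ and $p$ from Theorem \ref{homology} for $\epsilon/2$. Then take $\Omega$, $P$, $c$ and $u_g$ from Lemma \ref{coupling} for $\Sigma$, $p$ and $\epsilon/2$. Define $\beta_0:F\to P$ by $\beta_0(x_i)=u_{\psi(x_i)}$.

Let $\tau:F/V\to F$ be a Schreier transversal for the left cosets, and put
$$w(i,v)=\tau(x_iv)^{-1}x_i\,\tau(v)\in V,\qquad 1\le i\le r,\quad v\in F/V.$$
The non-trivial elements $w(i,v)$ are pairwise distinct and form a free basis of $V$. The generalized kernel of $\theta$ in $H_1(V;\mathbb F_p)$ has a complement spanned by part of this basis, and at most $\frac\epsilon2[F:V]$ basis elements are left out. By Lemma \ref{extend} there is a homomorphism $\beta:V\to P$, whose kernel contains a stable subgroup $V'$, such that
\begin{equation}\label{agree}
\beta(w(i,v))=\beta_0(w(i,v))
\end{equation}
for all but at most $\frac\epsilon2[F:V]$ pairs $(i,v)$.

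Let $F$ act on $Y_0=(F/V)\times\Omega$ by the action induced from $\beta$:
$$x(v,\omega)=\big(xv,\ \beta(\tau(xv)^{-1}x\tau(v))\,\omega\big).$$
Since $V'$ is normal in $F$ and lies in $\ker\beta$, it acts trivially. Put $c'(v,\omega)=c(\beta_0(\tau(v))\omega)$. If (\ref{agree}) holds for $(i,v)$, then
$$c'(x_i(v,\omega))=c\big(u_{\psi(x_i)}\,\beta_0(\tau(v))\omega\big).$$
This equals $\psi(x_i)c'(v,\omega)$ for $\omega$ outside a set of measure at most $\epsilon/2$. So $c'$ is $\epsilon$-equivariant.

Finally let $Y=(F/V')\times Y_0$, with $G$ acting on the first coordinate only. This is possible because $V'$ is stable. The map $(q,y)\mapsto qy$ from $Y$ to $Y_0$ is $F$-equivariant and preserves measure. Its composition with $c'$ is the required map.
\end{proof}

\section{Auxiliary results on group C*-algebras}

\begin{lemma}\label{separate}
Let $\mathcal Y$ be a family of finite $F$-sets. Suppose that for every homomorphism $\psi:F\to\Sigma$ to a finite group and every $\epsilon>0$, some $Y\in\mathcal Y$ admits an $\epsilon$-equivariant map to $\Sigma$. Then the representations $\lambda_Y$, $Y\in\mathcal Y$, separate the points of $C^*(F)$.
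\end{lemma}

\begin{proof}
Let $\sigma$ be a representation of $\Sigma$ on a Hilbert space $\mathcal H$, and let $c:Y\to\Sigma$ be $\epsilon$-equivariant. Define an isometry $W:\mathcal H\to\ell^2(Y,\mathcal H)$ by
$$(W\xi)(y)=|Y|^{-1/2}\sigma(c(y))^{-1}\xi.$$
For $x\in F$ we have
$$W^*(\lambda_Y(x)\otimes1)W=\frac1{|Y|}\sum_{y\in Y}\sigma\big(c(xy)c(y)^{-1}\big).$$
By (\ref{words}) this is within $2|x|\epsilon$ of $\sigma(\psi(x))$ in norm. Letting $\epsilon\to0$ gives
$$\|\sigma\circ\psi(a)\|\le\sup_{Y\in\mathcal Y}\|\lambda_Y(a)\|,\qquad a\in\C F.$$
By Theorem \ref{free}, the supremum of the left-hand side over all $\psi$ and $\sigma$ is the norm of $a$ in $C^*(F)$.
\end{proof}

The next proposition is the induction step of \cite[Section 5]{Shulman}; compare also \cite{LS}. We multiply by a positive-definite function supported on finitely many cosets of $\ker(\deg)$. In our situation the cosets can be chosen so that only elements of $F$ appear.

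\begin{proposition}\label{induce}
Suppose that the restrictions to $F$ of the representations of $G$ with finite image separate the points of $C^*(F)$. Then $G$ has property FD.
\end{proposition}

\begin{proof}
Let $a=\sum_g a(g)g\in\C G$, and let $d$ bound $|\deg g|$ on $\supp a$. Fix $L>d$. By (\ref{negative}) there is an interval $I$ of $L$ consecutive integers such that the matrix $a_I$ with entries
$$(a_I)_{ij}=\sum_{\deg g=i-j}a(g)\,t^{-i}gt^{j},\qquad i,j\in I,$$
belongs to $M_L(\C F)$.

Let $\pi$ be any representation of $G$. Compressing $\pi(a_I)$ by the isometry $\xi\mapsto L^{-1/2}(\pi(t^{-j})\xi)_{j\in I}$ gives
$$\sum_g\Big(1-\frac{|\deg g|}L\Big)a(g)\pi(g).$$
Therefore
\begin{equation}\label{upper}
\|a\|_{C^*(G)}\le\|a_I\|_{M_L(C^*(F))}+\frac dL\sum_g|a(g)|.
\end{equation}

Now let $\rho$ be a representation of $G$ with finite image, and fix $M>L+d$. Let $G$ act on $\Z/M\Z$ by adding the degree. Then $\rho'=\rho\otimes\lambda_{\Z/M\Z}$ also has finite image. Compress $\rho'(a)$ by the isometry
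$$(\eta_j)_{j\in I}\mapsto\sum_{j\in I}\rho(t^j)\eta_j\otimes\delta_j.$$
For $g\in\supp a$ and $i,j\in I$, the congruence $\deg g\equiv i-j\pmod M$ forces equality. So the compression is exactly $\rho(a_I)$, and $\|\rho(a_I)\|\le\|\rho'(a)\|$.

By assumption, the supremum of $\|\rho(a_I)\|$ over all such $\rho$ is $\|a_I\|_{M_L(C^*(F))}$. Substituting this in (\ref{upper}) and letting $L\to\infty$ shows that representations with finite image compute $\|a\|_{C^*(G)}$.
\end{proof}

\section{Ascending HNN-extensions of free groups are RFD}

\begin{theorem}\label{main}
Every ascending HNN-extension $G$ of a finitely generated free group has property FD. In particular $C^*(G)$ is RFD.
\end{theorem}

\begin{proof}
If the free group is trivial, then $G=\Z$ and Theorem \ref{free} applies. Otherwise write $G=F\ast_\theta$ with $\theta(F)$ compressed, as in section 2.2. By Theorem \ref{approx} and Lemma \ref{separate}, the permutation representations of finite $G$-sets separate the points of $C^*(F)$. Proposition \ref{induce} completes the proof.
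\end{proof}

\begin{theorem}\label{pgroups}
For every prime $p$, the representations of $F$ that factor through finite $p$-groups separate the points of $C^*(F)$.
\end{theorem}

\begin{proof}
Given $\psi:F\to\Sigma$ and $\epsilon>0$, let $F$ act on the set $\Omega$ of Lemma \ref{coupling} by $x_i\mapsto u_{\psi(x_i)}$. This action factors through a $p$-group, and $c$ is $\epsilon$-equivariant. Now apply Lemma \ref{separate}.
\end{proof}

For bijective $\theta$ the next theorem is due to Bowen and Tucker-Drob \cite{BTD}.

\begin{theorem}\label{MD}
Every ascending HNN-extension $G$ of a finitely generated free group has property MD.
\end{theorem}

\begin{proof}
As before, we may write $G=F\ast_\theta$ with $\theta(F)$ compressed. Let $G$ act on a probability space $Z$ preserving the measure, and let $f:Z\to S$, $E$ and $\epsilon$ be given. Let $d$ bound $|\deg g|$ on $E$, and choose $L$ with $d/L<\epsilon$. By (\ref{negative}) there is an interval $I$ of $L$ consecutive integers such that
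$$E'=\{t^{-j-\deg g}gt^j: g\in E,\ j\in I\}\subseteq F.$$

Apply property MD of $F$ to $E'$, $\epsilon$ and the map $z\mapsto(f(t^jz))_{j\in I}$. This gives a finite $F$-set $X$ with a map $X\to S^I$. Next apply Theorem \ref{approx} to the action homomorphism $F\to\operatorname{Sym}(X)$. We obtain a finite $G$-set $Y$ and a $\delta$-equivariant map $c:Y\to\operatorname{Sym}(X)$, with $\delta$ as small as we wish.

Let $G$ act on $Y'=Y\times X$ through the first coordinate. The map $(y,x)\mapsto c(y)x$ from $Y'$ to $X$ preserves measure. By (\ref{words}), for small $\delta$ it commutes with each element of $E'$ outside a set of measure at most $\epsilon$. Composing it with $X\to S^I$ gives maps $\ell_j:Y'\to S$, $j\in I$. For $h\in E'$ and $i,j\in I$, the distribution of $(\ell_j(y),\ell_i(hy))$ is within $2\epsilon$ of that of $(f(t^jz),f(t^ihz))$.

Identify $I$ with $\Z/L\Z$, on which $G$ acts by adding the degree. On the finite $G$-set $Y'\times I$ put $\ell(y,j)=\ell_j(t^{-j}y)$. Let $g\in E$. For all but at most $d$ values of $j\in I$, the integer $i=j+\deg g$ also lies in $I$. For such $j$,
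$$\big(\ell(y,j),\ell(g(y,j))\big)=\big(\ell_j(y'),\ell_i(hy')\big),\qquad y'=t^{-j}y,\quad h=t^{-i}gt^j\in E'.$$
The distribution of this pair is within $2\epsilon$ of that of $(f(t^jz),f(gt^jz))$, which is the distribution of $(f(z),f(gz))$. Averaging over $j$ gives an error of at most $3\epsilon$.
\end{proof}

\section{One-relator groups and stability}

Let $w$ be a word in $a$ and $t$ in which $t$ has exponent sum zero. After conjugation it can be written as a cyclically reduced word in the letters $a_i=t^iat^{-i}$. The condition in the next corollary is the classical criterion for an ascending splitting (see \cite{Brown}).

\begin{corollary}\label{onerelator}
Suppose that the letter $a_i$ with the largest index, or the one with the smallest index, occurs exactly once in $w$. Then $\langle a,t\mid w\rangle$ has properties FD and MD.
\end{corollary}

\begin{proof}
Conjugating $w$, and inverting $t$ if necessary, we may assume that the smallest index is $0$, the largest is $n$, and $a_n$ occurs once. If $n=0$, the group is $\Z$. Otherwise the relation reads $a_n=u(a_0,\dots,a_{n-1})$. The group is then $F\ast_\theta$, where $F$ is free on $a_0,\dots,a_{n-1}$, $\theta(a_i)=a_{i+1}$ for $i<n-1$, and $\theta(a_{n-1})=u$. Since $w$ involves $a_0$, Magnus's Freiheitssatz shows that $\theta$ is injective. Apply Theorems \ref{main} and \ref{MD}.
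\end{proof}

An example is the non-linear RF group $\langle a,t\mid t^2at^{-2}=a^2\rangle$ of Dru\c tu and Sapir \cite{DS}. Theorem \ref{main} also allows $\theta$ to be singular on the abelianization, as in
$$\langle a,b,t\mid tat^{-1}=a^2,\ tbt^{-1}=[a,b]\rangle.$$
Both groups contain $BS(1,2)$, so neither is virtually free-by-cyclic.

\begin{corollary}
Let $G$ be an ascending HNN-extension of a finitely generated free group. Let $\phi_n:G\to U(k_n)$ be maps with $\|\phi_n(gh)-\phi_n(g)\phi_n(h)\|\to0$ for all $g,h\in G$. Then there are finite-dimensional representations $\pi_n$ of $G$ and isometries $v_n$ such that $\|v_n^*\pi_n(g)v_n-\phi_n(g)\|\to0$ for all $g\in G$.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.1]{FW}, the conclusion holds for every RFD group whose full C*-algebra has the local lifting property. That property holds for free groups, and it passes to increasing unions and to extensions with amenable quotient (see \cite[Section 3]{FW}). The kernel of $\deg$ is the increasing union of the free groups $t^{-k}Ft^k$, so $C^*(G)$ has it. The RFD property is Theorem \ref{main}.
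\end{proof}

\end{document}
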